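\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\bb}{\mathbb}

\begin{document}

\title{Ladders without squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E05, Secondary 03E35, 03E57, 06A07}
\keywords{lattice, semilattice, breadth, ladder, square principle, singular cardinal}

\begin{abstract}
Ditor proved that a join-semilattice of breadth $n+1$ whose principal ideals have fewer than $\kappa$ elements has size at most $\kappa^{+n}$. Notaro derived from square principles that this bound is always attained by a lattice, in fact by an $(n+1,\kappa)$-ladder. We determine exactly when no extra hypothesis is needed. We construct such ladders in $\ZFC$ for every regular $\kappa\ge\aleph_2$ and every $n$. From large cardinals, we obtain a model in which no lattice attains the bound in any other case, apart from $n=0$ and Ditor's case $\kappa=\aleph_0$, $n=1$. In this model no join-semilattice attains it when $\kappa$ is singular and $n\ge1$. Thus Ditor's 1984 problem about $\aleph_\omega$ is independent of $\ZFC$.
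\end{abstract}
\maketitle

\section{Introduction}

Let $\kappa$ be an infinite cardinal and $n\in\omega$. Ditor \cite{Di} proved that a join-semilattice of breadth at most $n+1$ whose principal ideals have cardinality $<\kappa$ has at most $\kappa^{+n}$ elements. We call it \emph{$(\kappa,n)$-extremal} if it has exactly $\kappa^{+n}$ elements. Ditor asked:
\begin{enumerate}[(A)]
\item Does a $(\kappa,n)$-extremal join-semilattice always exist?
\item For $\kappa=\aleph_0$, can it be taken to be an \emph{$(n+1)$-ladder}, that is, a lattice with finite principal ideals and at most $n+1$ lower covers per element?
\end{enumerate}
For $n=0$ the ordinal $\kappa$ is an example. Ditor settled the case where $n=1$ and $\kappa$ is regular. He then posed two problems: whether there is a $3$-ladder of cardinality $\aleph_2$, and whether there is an $(\aleph_\omega,1)$-extremal join-semilattice.

Wehrung \cite{We} answered (A) positively for all regular uncountable $\kappa$, and obtained a $3$-ladder of cardinality $\aleph_2$ from $\mathsf{MA}(\aleph_1)$ or from a morass. Notaro extended the notion of ladder to all $\kappa$ (see Section~\ref{s:prel}) and proved the following.

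\begin{theorem*}[{\cite[Theorem 3]{N1}}]
If $\square_{\kappa^{+m}}$ holds for all $m<n$, then there is an $(n+1,\kappa)$-ladder of cardinality $\kappa^{+n}$. Such a ladder is a $(\kappa,n)$-extremal lattice.
\end{theorem*}

Notaro later showed that adding $\aleph_\omega$ Cohen reals forces a positive answer to (B) \cite{N2}. He then solved Ditor's first problem: after the L\'evy collapse of a Mahlo cardinal to $\omega_2$, there is no $(\aleph_0,n)$-extremal lattice for any $n\ge2$ \cite{N3}. These results leave open whether the squares are needed when $\kappa$ is uncountable. Ditor's second problem and Questions 2--4 of \cite{N1} all concern this case.

Our first result removes the hypothesis of Notaro's theorem for all regular cardinals but two.

\begin{theorem}\label{t:zfc}
For every regular $\kappa\ge\aleph_2$ and every $n\in\omega$ there is a well-founded $(n+1,\kappa)$-ladder of cardinality $\kappa^{+n}$.
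\end{theorem}

The next three results show that it cannot be removed anywhere else.

\begin{theorem}\label{t:sing}
Consider the statement $(*)_\kappa$: there is no $(\kappa,n)$-extremal join-semilattice for any $n\ge1$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The P-ideal dichotomy implies $(*)_\kappa$ whenever $\cf\kappa=\omega<\kappa$.
\item If $\delta$ is strongly compact and $\cf\kappa<\delta<\kappa$, then $(*)_\kappa$ holds.
\item If there is a proper class of supercompact cardinals, then $(*)_\kappa$ holds for all singular $\kappa$ in a class forcing extension with no new subsets of $\omega_2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:srp}
The strong reflection principle, and hence Martin's Maximum, implies that there is no $(\aleph_1,n)$-extremal lattice for any $n\ge1$.
\end{theorem}

\begin{theorem}\label{t:mahlo}
If there is a Mahlo cardinal, then some set forcing extension contains no $(\aleph_1,1)$-extremal lattice and no $(\aleph_0,2)$-extremal join-semilattice.
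\end{theorem}

By Theorem~\ref{t:sing}(a), Ditor's second problem has a negative answer under $\mathsf{PFA}$. It has a positive answer under $\square_{\aleph_\omega}$, so it is independent of $\ZFC$, relative to a supercompact cardinal. This answers \cite[Question 4]{N1}. Theorem~\ref{t:mahlo} answers \cite[Question 2]{N1} from the optimal hypothesis, because the failure of $\square_{\omega_1}$ makes $\omega_2$ Mahlo in $\mathbf L$ \cite{De}.

\begin{corollary}
The nonexistence of a $(2,\aleph_1)$-ladder of cardinality $\aleph_2$ is equiconsistent with a Mahlo cardinal.
\end{corollary}

Forcing first with Theorem~\ref{t:mahlo} and then with Theorem~\ref{t:sing}(c), and using Lemma~\ref{l:basic}(a),(d) to pass to larger $n$, we get a complete classification.

\begin{corollary}\label{c:main}
Relative to a proper class of supercompact cardinals, it is consistent that for all $\kappa$ and all $n\ge1$:
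\begin{enumerate}[label={\upshape(\alph*)}]
\item a $(\kappa,n)$-extremal lattice exists if and only if $\kappa\ge\aleph_2$ is regular or $(\kappa,n)=(\aleph_0,1)$;
\item a $(\kappa,n)$-extremal join-semilattice exists if and only if $\kappa\ge\aleph_1$ is regular or $(\kappa,n)=(\aleph_0,1)$.
\end{enumerate}
The ``if'' directions are theorems of $\ZFC$, and in {\upshape(a)} they are witnessed by ladders.
\end{corollary}

At the first three exceptional cardinals, no single square can be omitted from Notaro's theorem.

\begin{theorem}\label{t:each}
Let $\kappa\in\{\aleph_0,\aleph_1,\aleph_\omega\}$ and $m\in\omega$, with $m\ge1$ if $\kappa=\aleph_0$. It is consistent that $\square_{\kappa^{+k}}$ holds for all $k\in\omega\setminus\{m\}$ and there is no $(\kappa,m+1)$-extremal lattice. If $\kappa\ne\aleph_1$, ``lattice'' may be replaced by ``join-semilattice''. The consistency is relative to a Mahlo cardinal if $\kappa=\aleph_0$, and to a supercompact cardinal otherwise.
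\end{theorem}

For example, there may be a $3$-ladder of cardinality $\aleph_2$ but no $4$-ladder of cardinality $\aleph_3$. The case $\kappa=\aleph_0$, $m=1$ is the theorem of \cite{N3}. Finally, we answer \cite[Question 3]{N1}.

\begin{theorem}\label{t:indep}
Relative to a supercompact cardinal, neither of the statements ``there is a $3$-ladder of cardinality $\aleph_2$'' and ``there is a $(2,\aleph_1)$-ladder of cardinality $\aleph_2$'' implies the other.
\end{theorem}

Section~\ref{s:prel} collects basic facts. Theorems~\ref{t:zfc}--\ref{t:srp} are proved in Sections~\ref{s:zfc}--\ref{s:srp}. Section~\ref{s:shadow} develops a preservation lemma for lattices with finite principal ideals, which is used for the remaining theorems in Sections~\ref{s:mahlo}--\ref{s:indep}. We end with open questions.

\section{Preliminaries}\label{s:prel}

\subsection{Notation}
Let $P$ be a join-semilattice. We write $\dn p$ and $\up p$ for the sets of elements below and above $p$. An \emph{ideal} is a nonempty downward closed set that is closed under joins, and $p\vee I=\{p\vee a: a\in I\}$. For $n\ge1$, $P$ has \emph{breadth at most $n$} if among any $n+1$ elements one lies below the join of the others. It is \emph{$\mu$-directed} if all subsets of size $<\mu$ have upper bounds.

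Following \cite{N1}, an \emph{$(n,\kappa)$-ladder} is a lattice with principal ideals of size $<\kappa$ and the following property: if $x_i\vee x_j=z$ for all distinct $i,j\le n$, then $x_i=z$ for some $i\le n$. Such a lattice has breadth at most $n$, and the $(n,\aleph_0)$-ladders are the $n$-ladders \cite[Section 3]{N1}. An infinite join-semilattice with finite principal ideals becomes a lattice of the same breadth when a least element is adjoined.

A forcing is \emph{$\mu$-closed} if decreasing sequences of length $<\mu$ have lower bounds. The letter $\chi$ denotes a sufficiently large regular cardinal.

\subsection{Extremal semilattices}

\begin{theorem}[Ditor \cite{Di}]\label{t:ditor}
If $P$ has breadth at most $n+1$ and principal ideals of size $<\kappa$, then $|P|\le\kappa^{+n}$, and every proper ideal of $P$ has size $<\kappa^{+n}$.
\end{theorem}

In the next lemma, (a) is due to Ditor \cite{Di}. For (b) see \cite{N3}, and for the last assertion of (c) see \cite{N1}. Note that in $P$ a set of size $\mu\ge\kappa$ generates an ideal of size $\mu$.

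\begin{lemma}\label{l:basic}
Let $P$ be $(\kappa,n)$-extremal, with $n\ge1$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $I$ is an ideal and $q\notin I$, then $q\vee I$ has breadth at most $n$. If also $n\ge2$ and $|I|=\kappa^{+(n-1)}$, then $q\vee I$ is $(\kappa,n-1)$-extremal.
\item For every ideal $I$ of size $\kappa$ there is $p$ such that $p\vee I$ is a chain.
\item If $X\subseteq P$ and $|X|\le\kappa$, there is an unbounded strictly increasing sequence $\langle y_i:i<\cf\kappa\rangle$ such that every bounded subset of $X$ lies below some $y_i$. In particular, $P$ is $\cf\kappa$-directed.
\item If $P$ is a lattice, $\kappa$ is regular and $n\ge2$, then there is a $(\kappa,n-1)$-extremal lattice.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $a_0,\dots,a_n\in I$, one of $q,a_0,\dots,a_n$ lies below the join of the others, and it is not $q$. This bounds the breadth. Since $I$ is covered by the principal ideals of the members of $q\vee I$, we have $|q\vee I|=|I|$ when $|I|>\kappa$.

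(b) For $n=1$ take any $p\notin I$. For $n\ge2$, extend $I$ to an ideal $J$ of size $\kappa^{+(n-1)}$ and take $q\notin J$. Apply the induction hypothesis to $q\vee J$ and to an ideal of it of size $\kappa$ that contains $q\vee I$. The resulting $p$ lies above $q$, so $p\vee I$ is a chain.

(c) Take an ideal $I\supseteq X$ of size $\kappa$ and $p$ as in (b). The chain $p\vee I$ is unbounded because $|I|=\kappa$. Let $\langle y_i:i<\mu\rangle$ be strictly increasing and cofinal in it, with $\mu\le\kappa$ regular. The sets $\dn y_i$ increase, have size $<\kappa$, and have a union of size $\kappa$. Hence $\mu=\cf\kappa$. Given $s\in P$, choose $i$ with $y_i\not\le p\vee s$. For $a\in X\cap\dn s$, the element $p\vee a$ is comparable with $y_i$ and is not above it. So $a\le y_i$.

(d) By (a) and (c), the downward closure $J$ of a set $q\vee I$ as in the second part of (a) is a $\kappa$-directed ideal of size $\kappa^{+(n-1)}$. Take $r\notin J$. Given $y,y'\in r\vee J$, choose an upper bound $t\in J$ of $J\cap\dn(y\wedge y')$. Then $r\vee(y\wedge y'\wedge t)$ is the meet of $y$ and $y'$ in $r\vee J$. Now apply (a).
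\end{proof}

\section{Proof of Theorem~\ref{t:zfc}}\label{s:zfc}

Fix a regular $\kappa\ge\aleph_2$ and $n\in\omega$, and let $\lambda_k=\kappa^{+k}$. Write $\Sk(X)$ for the Skolem hull of $X$ in $(H(\chi),\in,\lhd,\kappa)$, where $\lhd$ is a well-ordering. The \emph{closure} of a set of ordinals is the set of suprema of its nonempty subsets. It has the same cardinality as the set.

\begin{definition}
Let $\mathcal L$ be the family of all $x\subseteq\lambda_n$ such that
\begin{enumerate}[(i)]
\item $|x|<\kappa$ and $x\cap\kappa\in\kappa$;
\item $\Sk(x)\cap\lambda_n=x$;
\item $\sup a\in x$ for every countable $a\subseteq x$.
\end{enumerate}
For $x\in\mathcal L$ and $k\le n$ let $c_x(k)=\sup(x\cap\lambda_k)$.
\end{definition}

We show that $(\mathcal L,\subseteq)$ is the required ladder. It is closed under nonempty intersections. It is also cofinal in $[\lambda_n]^{<\kappa}$. Indeed, given $z_0$, build an increasing sequence $\langle z_\xi:\xi<\omega_1\rangle$ in $[\lambda_n]^{<\kappa}$ such that $z_{\xi+1}$ includes $\Sk(z_\xi)\cap\lambda_n$, the ordinal $\sup(z_\xi\cap\kappa)$, and the closure of $z_\xi$. The union has size $<\kappa$ because $\kappa>\omega_1$, and it belongs to $\mathcal L$. So $\mathcal L$ is a lattice.

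Each $c_x(k)$ has uncountable cofinality. Otherwise $c_x(k)$, and then its successor, would belong to $x\cap\lambda_k$. For $y\in\mathcal L$ and $m\le n$ put
\[
N(y,m)=\Sk(y\cup c_y(m)).
\]
The next two lemmas are variants of standard facts, going back to Shelah, on characteristic functions of elementary submodels; see \cite{CFM2}.

\begin{lemma}\label{l:hull}
Let $N=N(y,m)$. Then $N\cap\lambda_m=c_y(m)$, and $N\cap\lambda_n$ is closed under countable suprema.
\end{lemma}

\begin{proof}
Let $m\le k\le n$ and $\xi\in N\cap\lambda_k$. Write $\xi=t(a,b)$, where $t$ is a Skolem term, $a\in y^{<\omega}$, and $b\in\beta^{<\omega}$ for some $\beta\in y\cap\lambda_m$. The supremum of $\{t(a,b'):b'\in\beta^{<\omega}\}\cap\lambda_k$ is below $\lambda_k$ and is definable from $a$ and $\beta$, so it lies in $y$. Thus $\xi<c_y(k)$. It follows that $N\cap\lambda_m=c_y(m)$, and that $\sup(N\cap\lambda_k)=c_y(k)$ has uncountable cofinality.

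We show by induction on $k\in[m,n]$ that each countable $a\subseteq N\cap\lambda_k$ is included in some $B\in N$ with $B\subseteq\lambda_k$ and $|B|<\lambda_m$. For $k=m$, an ordinal below $c_y(m)$ will do. If $a\subseteq N\cap\lambda_{k+1}$, choose a nonzero $\gamma\in N\cap\lambda_{k+1}$ with $a\subseteq\gamma$, and a surjection $e\colon\lambda_k\to\gamma$ in $N$. Then $a=e[a']$ for some countable $a'\subseteq N\cap\lambda_k$. If $B'$ works for $a'$, then $e[B']$ works for $a$.

Take $k=n$. The closure of $B$ belongs to $N$ and has size $<\lambda_m$. Since $N\cap\lambda_m$ is an ordinal, this closure is a subset of $N$. Hence $\sup a\in N$.
\end{proof}

\begin{lemma}\label{l:char}
Let $x,y\in\mathcal L$. If $c_x(m)\le c_y(m)$ and $c_x(k)=c_y(k)$ for $m<k\le n$, then $x\subseteq N(y,m)$.
\end{lemma}

\begin{proof}
We show that $x\cap\lambda_k\subseteq N(y,m)$ by induction on $k\in[m,n]$. The case $k=m$ is clear. Let $\xi\in x\cap\lambda_{k+1}$. The sets $x\cap\lambda_{k+1}$ and $y\cap\lambda_{k+1}$ are closed under countable suprema and are cofinal in the same ordinal of uncountable cofinality. So they have a common element $\gamma>\xi$. The $\lhd$-least surjection $e\colon\lambda_k\to\gamma$ lies in $\Sk(x)\cap\Sk(y)$. Hence $\xi=e(\eta)$ for some $\eta\in x\cap\lambda_k\subseteq N(y,m)$, and so $\xi\in N(y,m)$.
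\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:zfc}]
We have $N(y,0)\cap\lambda_n=y$. So Lemma~\ref{l:char} with $m=0$ shows that $x\mapsto c_x$ is injective. This map is also isotone for the product order, so $\mathcal L$ is well-founded and has size at most $\lambda_n$. Since $\mathcal L$ covers $\lambda_n$, its size is exactly $\lambda_n$. If $x\subseteq z$, all values of $c_x$ lie in the closure of $z$. Thus principal ideals have size $<\kappa$.

Now let $x_0,\dots,x_{n+1}$ be members of $\mathcal L$ strictly below $z$. We find two whose join is not $z$. To each $x_i$ assign the largest $m\le n$ with $c_{x_i}(m)<c_z(m)$. Two of them, say $x$ and $y$, receive the same $m$, and we may assume $c_x(m)\le c_y(m)$. Let
\[
w=z\cap N(y,m).
\]
The set $N(y,m)\cap\kappa$ is $c_y(0)$ if $m=0$, and is $\kappa$ otherwise. Together with Lemma~\ref{l:hull}, this gives $w\in\mathcal L$. By Lemma~\ref{l:char}, $x\cup y\subseteq w$. Finally $c_w(m)\le c_y(m)<c_z(m)$, so $x\vee y\subseteq w\subsetneq z$.
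\end{proof}

\section{Proof of Theorem~\ref{t:sing}}\label{s:sing}

\subsection{Countable cofinality}
Let $\mathcal I$ be an ideal of countable subsets of a set $P$ that contains the finite subsets. It is a \emph{P-ideal} if any countably many members are included modulo finite sets in a single member. The \emph{P-ideal dichotomy} $\mathsf{PID}$ says that every P-ideal satisfies one of two alternatives. Either some uncountable set has all its countable subsets in $\mathcal I$, or $P$ is a countable union of sets with no infinite subset in $\mathcal I$. It follows from $\mathsf{PFA}$ \cite{To}.

Part (a) is the case of the next lemma in which $\bb T$ is trivial. The argument is modelled on Viale's use of covering matrices \cite{Vi}.

\begin{lemma}\label{l:pid}
Let $\cf\kappa=\omega<\kappa$, let $n\ge1$, and let $P$ be $(\kappa,n)$-extremal. If $\bb T$ is a forcing of size $<\kappa^{+n}$ that adds no $\omega_1$-sequences of ordinals, then $\bb T$ forces that $\mathsf{PID}$ fails.
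\end{lemma}

\begin{proof}
Work in the extension. Let $\mathcal I$ consist of the countable $A\subseteq P$ that have finite intersection with every principal ideal. Suppose that $X\subseteq P$ lies in $V$ and has size at most $\kappa$ there. This is the case whenever $|X|\le\aleph_1$. Take $\langle y_i:i<\omega\rangle$ for $X$ as in Lemma~\ref{l:basic}(c). Then $X\subseteq\bigcup_i\dn y_i$, and a countable $A\subseteq X$ is in $\mathcal I$ exactly when every $A\cap\dn y_i$ is finite.

Given $A_k\in\mathcal I$ for $k<\omega$, apply this to $X=\bigcup_kA_k$. The set $\bigcup_k(A_k\setminus\dn y_k)$ is in $\mathcal I$ and almost includes each $A_k$. So $\mathcal I$ is a P-ideal. The first alternative fails, because a set $X$ of size $\aleph_1$ has infinite intersection with some $\dn y_i$.

Suppose that $P=\bigcup_kP_k$ witnesses the second alternative. Since $|\bb T|<\kappa^{+n}$, a single condition in the generic filter forces $\kappa^{+n}$ many elements into the same $P_k$. So $P_k$ includes a set $X\in V$ whose size in $V$ is $\kappa$. Take $\langle y_i:i<\omega\rangle$ for this $X$, and choose distinct $a_i\in X\setminus\dn y_i$. Then $\{a_i:i<\omega\}$ is an infinite subset of $P_k$ in $\mathcal I$, a contradiction.
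\end{proof}

\subsection{Arbitrary cofinality}

\begin{lemma}\label{l:emb}
Let $\kappa$ be singular and $\theta=\cf\kappa$. Suppose that a $\theta^+$-closed forcing adds an elementary embedding $j\colon V\to M$, with $M$ transitive, such that $\operatorname{crit}(j)>\theta$ and $\sup j[\kappa^+]<j(\kappa^+)$. Then $(*)_\kappa$ holds in $V$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{l:basic}(a) there is a $(\kappa,1)$-extremal $P$. Fix an unbounded increasing sequence $\langle x_i:i<\theta\rangle$ in $P$, and let $h(s)$ be the least $i$ with $x_i\not\le s$. The map $h$ is isotone. Choose $\langle q_\alpha:\alpha<\kappa^+\rangle$ so that $q_\beta\not\le q_\alpha\vee x_i$ whenever $\alpha<\beta$ and $i<\theta$. Put $d(\alpha,\beta)=h(q_\alpha\vee q_\beta)$. Since $P$ has breadth at most $2$,
\begin{equation}\label{e:d}
\alpha<\beta\ \text{ and }\ d(\alpha,\beta)\le i\quad\Longrightarrow\quad q_\alpha\le q_\beta\vee x_i.
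\end{equation}
It follows that $d$ is unbounded in $\theta$ on $A\times B$ whenever $A,B\subseteq\kappa^+$ are unbounded sets in $V$. Otherwise, taking $\beta\in B$ with $|A\cap\beta|=\kappa$, we would get $\kappa$ elements below a single $q_\beta\vee x_i$.

In the extension, let $q^*$ be the term of $j(\langle q_\alpha:\alpha<\kappa^+\rangle)$ with index $\sup j[\kappa^+]$. By \eqref{e:d} in $M$, the sets
\[
A_i=\{\alpha<(\kappa^+)^V: j(q_\alpha)\le q^*\vee j(x_i)\}\qquad(i<\theta)
\]
cover $(\kappa^+)^V$. No $\theta$-sequences were added, so some $A_i$ is unbounded. On $A_i\times A_i$ the function $d$ is bounded by $j(h)(q^*\vee j(x_i))<\theta$.

So in $V$ there are $l<\theta$, a name $\dot A$, and a condition $r$ forcing that $\dot A$ is unbounded in $(\kappa^+)^V$ and that $d\le l$ on $\dot A\times\dot A$. Below any extension of $r$, unboundedly many ordinals can be forced into $\dot A$. We can therefore build two decreasing sequences $\langle r^e_i:i<\theta\rangle$ below $r$, for $e<2$, and ordinals $\alpha^e_i$, such that
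\[
r^e_i\Vdash\alpha^e_i\in\dot A\qquad\text{and}\qquad d(\alpha^0_i,\alpha^1_i)>i.
\]
Extend a lower bound of the $e$th sequence to force some $\beta^e>\sup_i\alpha^e_i$ into $\dot A$. By \eqref{e:d}, all the $q_{\alpha^e_i}$ lie below $s=q_{\beta^0}\vee q_{\beta^1}\vee x_l$. Hence $d(\alpha^0_i,\alpha^1_i)\le h(s)$ for all $i$, which is false for $i=h(s)$.
\end{proof}

For part (b), apply the lemma to the trivial forcing and the ultrapower by a uniform $\delta$-complete ultrafilter on $\kappa^+$.

For part (c) we iterate L\'evy collapses, as Lambie-Hanson did to obtain the narrow system property everywhere \cite{LH}. Use full supports. At stage $\alpha$ force with $\Coll(\mu_\alpha,{<}\delta_\alpha)$, where $\delta_\alpha$ is the least supercompact cardinal of $V$ above the size of the iteration $\bb P_\alpha$ so far. Here $\mu_0=\omega_3$ and $\mu_{\alpha+1}=\delta_\alpha$. For limit $\alpha$, $\mu_\alpha$ is the successor of $\sup_{\beta<\alpha}\delta_\beta$ in $V^{\bb P_\alpha}$. The tail from stage $\alpha$ is $\mu_\alpha$-directed closed. So the extension satisfies $\ZFC$ and has no new subsets of $\omega_2$, and each of its singular cardinals is a limit of the $\mu_\alpha$.

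Let $\kappa$ be singular in the extension. Choose $\alpha$ with $\cf\kappa<\mu<\delta<\kappa$, where $\mu=\mu_\alpha$ and $\delta=\delta_\alpha$. In $V_1=V^{\bb P_\alpha}$ the cardinal $\delta$ is still supercompact. All subsets of $\kappa^+$ in the final model lie in some $V_1[G*H]$, where $G$ is generic for $\Coll(\mu,{<}\delta)$ and $H$ is generic for a $\delta$-directed closed set forcing $\bb R$. It suffices to verify the hypothesis of Lemma~\ref{l:emb} in this model.

In $V_1$, let $j\colon V_1\to M$ witness that $\delta$ is $\nu$-supercompact, where $\nu$ exceeds $\kappa^+$ and the size of a name for $\bb R$. In $M[G]$, the forcing $\Coll(\mu,[\delta,j(\delta)))$ is equivalent to its product with $\bb R$, by the absorption theorem for L\'evy collapses \cite[Section 14]{Cu}. So after $\mu$-closed forcing over $V_1[G*H]$, the embedding lifts to $j\colon V_1[G]\to M[G']$ with $H\in M[G']$. The set $j[H]\in M[G']$ is directed and has size $<j(\delta)$, so it has a lower bound in $j(\bb R)$. Forcing below this bound is again $\mu$-closed, and it lifts $j$ to $V_1[G*H]$. The lifted embedding has critical point $\delta$ and is discontinuous at $\kappa^+$. This proves Theorem~\ref{t:sing}.\qed

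\section{Proof of Theorem~\ref{t:srp}}\label{s:srp}

Fix $n\ge1$ and let $\lambda=\omega_{n+1}$. A \emph{triple} $t=(L,\vec x,f)$ consists of an $(\aleph_1,n)$-extremal lattice $L$ with underlying set $\lambda$, a strictly increasing sequence $\vec x=\langle x_i:i<\omega_1\rangle$ in $L$, and a function $f\colon\omega_1\to\omega_1$. Such a sequence exists by Lemma~\ref{l:basic}(c), and every such sequence is unbounded. Let $\mathcal S_t$ be the set of countable $A\subseteq\lambda$ such that $A\cap\omega_1\in\omega_1$ and
\[
\text{every upper bound of $A$ in $L$ lies above }x_{f(A\cap\omega_1)}.
\]
A \emph{$t$-chain} is a continuous $\subseteq$-increasing sequence $\langle A_\xi:\xi<\omega_1\rangle$ in $\mathcal S_t$ with $\xi\subseteq A_\xi$ for all $\xi$.

\begin{lemma}\label{l:nochain}
For all $L$ and $\vec x$ as above, there is $f$ such that no $(L,\vec x,f)$-chain exists.
\end{lemma}

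\begin{proof}
Suppose not. Take a countable $M\prec H(\chi)$ containing $L$ and $\vec x$, and an upper bound $s$ of $M\cap L$. Let $j$ be least with $x_j\not\le s$. Then $j\ge M\cap\omega_1$. Among the clubs of $\omega_1$ in $M$, choose $C$ so that $i=\max(C\cap(j+1))$ is as small as possible. Then $i$ belongs to every club $E\in M$, because $C\cap E\in M$. Let $f(\xi)=\min(C\setminus(\xi+1))$. Then $f\in M$ and $f(i)>j$.

Choose an $(L,\vec x,f)$-chain $\langle A_\xi:\xi<\omega_1\rangle$ in $M$. By Lemma~\ref{l:basic}(b), there is $q\in M\cap L$ such that $q\vee I$ is a chain, for some ideal $I$ that includes all $A_\xi$ and contains all $x_k$. For $a\in I$ there is $k$ with $x_k\not\le q\vee a$, and then $a\le q\vee x_k$. So there is a club in $M$ of ordinals $\xi$ such that
\[
A_\xi\cap\omega_1=\xi\qquad\text{and}\qquad A_\xi\subseteq\bigcup_{k<\xi}\dn(q\vee x_k).
\]
The ordinal $i$ is one of them. Since $q\le s$ and $i\le j$, the element $s$ is an upper bound of $A_i$. Hence $x_j\le x_{f(i)}\le s$, a contradiction.
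\end{proof}

In the next two lemmas, $t\in V$ is a triple, and $W$ is an extension of $V$ by a possibly trivial forcing of size $<\lambda$ that adds no countable sequences of ordinals. The first of them is where meets are used.

\begin{lemma}\label{l:tree}
In $W$, let $\mathcal T$ be a tree of height $\omega$ whose nodes above the root are labelled by elements of $L$. Suppose that the immediate successors of every node carry $\lambda$ distinct labels. Then for every $j<\omega_1$ there is an infinite branch such that every upper bound of its labels lies above $x_j$.
\end{lemma}

\begin{proof}
Any subset of $L$ of size $\lambda$ includes one of size $\lambda$ from $V$, which generates $L$ as an ideal by Theorem~\ref{t:ditor}. So every node has finitely many immediate successors whose labels have join above $x_j$. Keeping only these, we get a finitely branching subtree with a countable set $X$ of labels.

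The set $X$ lies in $V$, so it has an upper bound $u$. Since $X\cap\dn s=X\cap\dn(s\wedge u)$, there are only countably many sets of the form $X\cap\dn s$. If all elements of $L$ lie above $x_j$, we are done. Otherwise choose elements $s_k\not\ge x_j$, for $k<\omega$, such that every $X\cap\dn s$ with $s\not\ge x_j$ equals some $X\cap\dn s_k$. Every node on level $k$ of the subtree has an immediate successor in the subtree whose label is not below $s_k$. Following such successors gives the branch.
\end{proof}

A family $\mathcal S$ of countable subsets of a set $X\supseteq\omega_1$ is \emph{projective stationary} if $\{A\in\mathcal S:A\cap\omega_1\in T\}$ is stationary for every stationary $T\subseteq\omega_1$. The game below is a variant of one due to Veli\v ckovi\'c \cite{Ve}.

\begin{lemma}\label{l:proj}
In $W$, the set $\mathcal S_t$ is projective stationary.
\end{lemma}

\begin{proof}
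Fix a stationary $T\subseteq\omega_1$ and $F\colon[\lambda]^{<\omega}\to\lambda$. For $i<\omega_1$ consider the following game. In round $k<\omega$, player I plays a set $Z_k\in[\lambda]^{<\lambda}$, and II answers with $a_k\in\lambda\setminus Z_k$. Let $A$ be the closure of $i\cup\{a_k:k<\omega\}$ under $F$. Player II wins if $A\cap\omega_1=i$. The game is closed for II, so it is determined.

Suppose that I has a winning strategy $\tau_i$ for every $i\in T$. As $\lambda>\omega_1$ is regular, we can choose each $a_k$ outside $\bigcup_{i\in T}\tau_i(a_0,\dots,a_{k-1})$. For club many $i$, the closure of $i\cup\{a_k:k<\omega\}$ meets $\omega_1$ in $i$. So this sequence defeats some $\tau_i$, a contradiction.

Fix $i\in T$ and a winning strategy for II. Label each finite play that follows the strategy by II's last move. At every position the strategy has $\lambda$ possible answers, since otherwise I could play the set of all of them. Lemma~\ref{l:tree} with $j=f(i)$ gives a play whose set $A$ is closed under $F$, belongs to $\mathcal S_t$, and satisfies $A\cap\omega_1=i$.
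\end{proof}

Feng and Jech \cite{FJ} proved the following. For every projective stationary $\mathcal S\subseteq[H(\chi)]^{\aleph_0}$ there is a forcing that preserves stationary subsets of $\omega_1$, adds no countable sequences of ordinals, and adds a continuous $\in$-chain $\langle N_\xi:\xi<\omega_1\rangle$ of elementary submodels belonging to $\mathcal S$. The \emph{strong reflection principle} is equivalent to the assertion that such a chain always exists in $V$, and it follows from Martin's Maximum ($\mathsf{MM}$).

\begin{proof}[Proof of Theorem~\ref{t:srp}]
For every triple $t$, the set $\{N\in[H(\chi)]^{\aleph_0}:N\cap\lambda\in\mathcal S_t\}$ is projective stationary by Lemma~\ref{l:proj}. A chain $\langle N_\xi:\xi<\omega_1\rangle$ through it yields the $t$-chain $\langle N_\xi\cap\lambda:\xi<\omega_1\rangle$. By Lemma~\ref{l:nochain}, there are no triples.
\end{proof}

\section{Shadows}\label{s:shadow}

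Fix $n\ge2$. This section extends the main theorem of \cite{N3}, which concerns $n=2$ and the L\'evy collapse. The sets $K_A(q)$ below are the projected upper cones of that paper.

Let $A$ be an ideal of a lattice with finite principal ideals. Let $\pi_A(y)$ be the largest element of $A$ below $y$, and put
\[
K_A(q)=\{\pi_A(y):y\ge q\}=\{\pi_A(q\vee a):a\in A\}.
\]
The two sets agree because $\pi_A(y)=\pi_A(q\vee\pi_A(y))$ for $y\ge q$. The set $K_A(q)$ is cofinal in $A$, shrinks as $q$ increases, and is a chain if $q\vee A$ is a chain.

\begin{definition}
Let $L\in V$ be an $(\aleph_0,n)$-extremal lattice. A \emph{shadow} of $L$ in an extension of $V$ is a cofinal set $F\subseteq L$ such that
\begin{enumerate}[(i)]
\item in the induced order, $F$ is a join-semilattice of breadth at most $n$;
\item whenever $A$ is a countable ideal of $L$ in $V$ and $F\cap A$ is cofinal in $A$, we have $F\cap A=K_A(g)$ for some $g\in L$.
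\end{enumerate}
\end{definition}

\begin{lemma}\label{l:reflect}
Let $\lambda$ be inaccessible. Let $\bb P$ be a $\lambda$-cc forcing that is the increasing union of complete suborders $\bb P_\alpha$, $\alpha<\lambda$, and that forces $\lambda=\omega_n$ and $\aleph_{n-1}^{\aleph_0}=\aleph_{n-1}$. Suppose that $b$ forces $\dot L'$ to be an $(\aleph_0,n)$-extremal lattice on $\lambda$. Then club many $\alpha<\lambda$ have the following property. If $G\ni b$ is generic, $G_\alpha=G\cap\bb P_\alpha$, and $\alpha=\omega_n^{V[G_\alpha]}$, then $L=L'\restriction\alpha$ is an $(\aleph_0,n)$-extremal lattice of $V[G_\alpha]$ that has a shadow in $V[G]$.
\end{lemma}

\begin{proof}
In $V[G]$, each $\beta<\lambda$ has fewer than $\lambda$ countable subsets. So for club many $\alpha$, the set $\alpha$ is an ideal of $L'$, and for every countable ideal $A$ bounded in $\alpha$, every set $K_A(q)$ with $q\in L'$ equals $K_A(g)$ for some $g<\alpha$. By the chain condition, there is a club in $V$ of ordinals $\alpha$ for which $b$ forces this. Shrink it so that the antichains deciding joins of elements of $\alpha$ lie in $\bb P_\alpha$. Then $L\in V[G_\alpha]$, and $L$ is extremal there if $\alpha=\omega_n^{V[G_\alpha]}$.

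Take $q\in L'\setminus L$ and let $F=K_L(q)$. The map $a\mapsto q\vee a$ is an isomorphism from $F$ onto $q\vee L$, with inverse $\pi_L$. So (i) follows from Lemma~\ref{l:basic}(a). Let $A\in V[G_\alpha]$ be as in (ii). It is bounded in $\alpha$. If $a\in A$ and $a\le a'\in F\cap A$, then $\pi_L(q\vee a)\le a'$, so $\pi_L(q\vee a)=\pi_A(q\vee a)$. Hence $F\cap A=K_A(q)$, and (ii) follows from the choice of $\alpha$.
\end{proof}

Call a forcing $\bb Q$ \emph{$X$-complete} if, for every name $\dot F$ for a subset of $X$, club many countable $M\prec H(\chi)$ satisfy the following. For every $M$-generic filter $\Gamma\subseteq\bb Q\cap M$ and every $r\in\Gamma$, some extension of $r$ forces
\[
\dot F\cap M=\{a\in X\cap M:\text{some member of $\Gamma$ forces }a\in\dot F\}.
\]
Countably closed forcings are $X$-complete for every $X$.

\begin{lemma}\label{l:noshadow}
Let $L$ be an $(\aleph_0,n)$-extremal lattice. An $L$-complete forcing that preserves $\omega_1,\dots,\omega_{n-1}$ adds no shadow of $L$.
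\end{lemma}

\begin{proof}
Suppose that $r_0$ forces $\dot F$ to be a shadow. We claim that for every $r\le r_0$ there is $x_r\in L$ such that, for every finite $Y\subseteq\up x_r$, some extension of $r$ forces $\dot F\cap Y=\emptyset$.

Otherwise, for every $x$ there is a finite $Y_x\subseteq\up x$ with $r\Vdash\dot F\cap Y_x\ne\emptyset$. Take an ideal $I$ of size $\aleph_{n-1}$ such that $Y_x\subseteq I$ for all $x\in I$. Then $r$ forces $\dot F\cap I$ to be cofinal in $I$, and hence to be an ideal of $\dot F$ of size $\aleph_{n-1}$. This ideal is proper, since $\dot F$ is cofinal in $L\ne I$. This contradicts (i) and Theorem~\ref{t:ditor}, and proves the claim.

Take $M$ as in the definition of $L$-completeness, containing $L$, $\dot F$, $r_0$ and the map $r\mapsto x_r$. Then $A=M\cap L$ is a countably infinite ideal. By Lemma~\ref{l:basic}(b), there is $p\in L$ such that $K=K_A(p)$ is a chain. Write $K=\{k_0<k_1<\cdots\}$.

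We construct conditions $r_l\in M$ and integers $t_0<t_1<\cdots$ with $r_{l+2}\le r_l$ and $k_{t_l}\ge x_{r_l}$. Let $r_1=r_0$ and choose $t_0$ accordingly. Given $r_l$, $r_{l+1}$ and $t_l$, choose $t_{l+1}>t_l$ with $k_{t_{l+1}}\ge x_{r_{l+1}}$. The finite set $Y_l=\{k_t:t_l\le t<t_{l+1}\}$ belongs to $M$. By the claim, choose $r_{l+2}\le r_l$ in $M$ that forces $\dot F\cap Y_l=\emptyset$ and lies in the $\lfloor l/2\rfloor$th dense open set of $M$, in some fixed enumeration.

The even and the odd conditions generate $M$-generic filters $\Gamma^0$ and $\Gamma^1$. For $e<2$, let $F^e$ be the set of $a\in A$ that some member of $\Gamma^e$ forces into $\dot F$. By genericity $F^e$ is cofinal in $A$, and by $L$-completeness some extension of $r_0$ forces $\dot F\cap A=F^e$. So (ii) gives $g^e\in L$ with $F^e=K_A(g^e)$. Now $F^0\cap F^1\cap K$ is finite, because it misses every $Y_l$. But it includes the infinite set $K_A(g^0\vee g^1\vee p)$, a contradiction.
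\end{proof}

\section{Proof of Theorem~\ref{t:mahlo}}\label{s:mahlo}

We use Jensen's theory of subcomplete forcing \cite{Je}. A transitive model $\bar N$ of $\ZFC^-$ is \emph{full} if, for some $\gamma>0$, $L_\gamma(\bar N)\models\ZFC^-$ and every function in $L_\gamma(\bar N)$ from an element of $\bar N$ into $\bar N$ has its range in $\bar N$. Let $\delta(\bb Q)$ be the least size of a dense subset of the Boolean completion of $\bb Q$.

The forcing $\bb Q$ is \emph{subcomplete} if the following holds for all sufficiently large $\vartheta$. Let $N=L_\tau[A]\supseteq H(\vartheta)$ be a model of $\ZFC^-$ with $\tau>\vartheta$. Let $\sigma\colon\bar N\to N$ be elementary, with $\bar N$ countable and full, and let $\sigma(\bar\vartheta,\bar{\bb Q},\bar z)=(\vartheta,\bb Q,z)$. Let $\bar G$ be $\bar{\bb Q}$-generic over $\bar N$. Then some condition forces that there is an elementary $\sigma'\colon\bar N\to N$ such that
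\begin{enumerate}[(s1)]
\item $\sigma'(\bar\vartheta,\bar{\bb Q},\bar z)=(\vartheta,\bb Q,z)$;
\item $\sigma'[\bar G]\subseteq\dot G$;
\item $\Sk^N(\delta(\bb Q)\cup\ran\sigma')=\Sk^N(\delta(\bb Q)\cup\ran\sigma)$.
\end{enumerate}
For regular $\tau$, club many countable subsets of $N$ are ranges of such maps $\sigma$. We need the following results from \cite{Je}.
\begin{enumerate}[(J1)]
\item Countably closed forcings are subcomplete. Subcomplete forcings add no reals and are closed under two-step iteration.
\item If $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$, then Namba forcing $\mathrm{Nm}$ is subcomplete.
\item Let $\langle\bb B_\alpha:\alpha\le\lambda\rangle$ be a revised countable support iteration of nontrivial subcomplete forcings, in which $\bb B_{\alpha+1}$ forces $|\bb B_\alpha|\le\aleph_1$. Then every quotient $\bb B_\lambda/G_\alpha$ is subcomplete in $V[G_\alpha]$.
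\end{enumerate}

\begin{lemma}\label{l:sccomplete}
If $|X|\le\nu$ and $\dot{\bb R}$ names a subcomplete forcing, then $\Coll(\omega_1,\nu)*\dot{\bb R}$ is $X$-complete.
\end{lemma}

\begin{proof}
First we show that a subcomplete $\bb R$ is $X$-complete when $0<|X|\le\aleph_1$. Take $M=H(\chi)\cap\ran\sigma$, with $\sigma$ as in the definition, such that $M$ contains $\bb R$, $\dot F$ and a surjection $e\colon\omega_1\to X$. Given $\Gamma$ and $r$, apply subcompleteness with $\bar G=\sigma^{-1}[\Gamma]$ and $z=(e,\dot F,r)$. Both $\sigma$ and $\sigma'$ fix the countable ordinals of $\bar N$, so by (s1) they agree on $\sigma^{-1}[X]$. Hence, if $\sigma(\bar p)\in\Gamma$ decides ``$a\in\dot F$'' for some $a\in X\cap M$, then $\sigma'(\bar p)$ decides it in the same way. By (s2), both $r$ and $\sigma'(\bar p)$ are in the generic filter. This gives the required condition.

For the two-step iteration, take a countable $M$ that contains a $\Coll(\omega_1,\nu)$-name for a club as above, and let $\Gamma$ be $M$-generic. The first coordinates of $\Gamma$ have a lower bound $c$. It forces that $M[\dot G]\cap V=M$, that the appropriate restriction of $M[\dot G]$ lies in the club, and that the second coordinates of $\Gamma$ generate an $M[\dot G]$-generic filter. Now apply the first paragraph in the extension below $c$.
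\end{proof}

For a triple $t$ with $n=1$, let $\bb Q_t$ consist of the continuous increasing sequences $\langle A_\xi:\xi\le\zeta\rangle$ in $\mathcal S_t$ with $\zeta<\omega_1$ and $\xi\subseteq A_\xi$, ordered by end-extension. The set $\mathcal S_t$ is stationary by Lemma~\ref{l:proj}. So the usual induction shows that conditions can be extended to have any larger countable length and to cover any given element of $\omega_2$. Thus $\bb Q_t$ adds a $t$-chain. Let $\bb Q$ be the lottery sum of all the $\bb Q_t$ and of $2^{\aleph_2}$ copies of the trivial forcing. The copies ensure that $\delta(\bb Q)\ge\delta(\mathrm{Nm})$.

\begin{lemma}\label{l:sc}
If $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$, then $\bb Q$ is subcomplete.
\end{lemma}

\begin{proof}
Let $\sigma\colon\bar N\to N$, $\bar z$ and $\bar G$ be given. If $\bar G$ selects a trivial summand, take $\sigma'=\sigma$. Otherwise it selects some $\bar t$. Let $\sigma(\bar t)=t=(L,\vec x,f)$, $i=\omega_1^{\bar N}$ and $\delta=\delta(\mathrm{Nm})$.

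Apply (J2) with the parameter $(\bb Q,z,t)$ and any Namba generic filter over $\bar N$. We get a Namba condition $p$ and a name $\dot\sigma$ such that $p$ forces the following: $\dot\sigma\colon\bar N\to N$ is elementary, it agrees with $\sigma$ on $\bar\vartheta,\bar{\bb Q},\bar z,\bar t$, and
\[
\Sk^N(\delta\cup\ran\dot\sigma)=\Sk^N(\delta\cup\ran\sigma).
\]
By (s2), the range of $\dot\sigma$ is forced to contain every term of the Namba sequence. So below any extension of $p$, there are $\aleph_2$ ordinals in $\omega_2$ that can be forced into $\ran\dot\sigma$.

Enumerate $\bar N$ as $\{y_k:k<\omega\}$. Let $\mathcal T$ be the tree of finite sequences $\langle(p_k,a_k):k<l\rangle$ such that $p\ge p_0\ge p_1\ge\cdots$, each $a_k\in\omega_2$, and $p_k$ decides $\dot\sigma$ on a finite set $w\ni y_k$ in such a way that
\[
a_k\in\dot\sigma[w]\qquad\text{and}\qquad\sigma(y_k)\in\Sk^N(\delta\cup\dot\sigma[w]).
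\]
Label each node by its last $a_k$. By Lemma~\ref{l:tree}, there is a branch such that every upper bound of its labels lies above $x_{f(i)}$.

The values decided along this branch define a map $\sigma'\colon\bar N\to N$ in $V$. It is elementary, satisfies (s1), and sends $\bar t$ to $t$, because these are properties of its finite restrictions. By construction, $\ran\sigma'$ and $\ran\sigma$ generate the same hull over $\delta$, and hence over $\delta(\bb Q)$. This is (s3). The set $A=\omega_2\cap\ran\sigma'$ contains the labels and satisfies $A\cap\omega_1=i$, so $A\in\mathcal S_t$. By genericity, the conditions in $\sigma'[\bar G]$ form a continuous sequence of length $i$ whose terms have union $A$. Placing $A$ on top gives a condition of $\bb Q_t$ that forces (s2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mahlo}]
Let $\lambda$ be Mahlo. Define a revised countable support iteration $\langle\bb B_\alpha:\alpha\le\lambda\rangle$ as follows. At stage $\alpha$, first force with $\bb Q$ as computed in $V[G_\alpha]$, provided the hypothesis of Lemma~\ref{l:sc} holds there. Then force with $\Coll(\omega_1,\nu_\alpha)$, where $\nu_\alpha=\max(|\bb B_\alpha|^+,\aleph_2)^V$. By (J1) and (J3), all tails are subcomplete, and $\mathsf{CH}$ holds after the first step. If $\alpha\le\lambda$ is inaccessible, the earlier stages have size $<\alpha$, and direct limits are taken at $\alpha$ and at all ordinals of cofinality $\omega_1$. So $\bb B_\alpha$ is $\alpha$-cc and forces $\alpha=\aleph_2=2^{\aleph_1}$.

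Suppose that the final model has an $(\aleph_1,1)$-extremal lattice. By Lemma~\ref{l:nochain}, some condition $b$ forces that $t'=(L',\vec x,f)$ is a triple with no $t'$-chain. By the chain condition, there is an inaccessible $\alpha<\lambda$ with $b\in\bb B_\alpha$ such that $b$ forces the following: $\alpha$ is an ideal of $L'$ containing all $x_i$, and $t=(L'\restriction\alpha,\vec x,f)$ belongs to $V[G_\alpha]$. Then $t$ is a triple in $V[G_\alpha]$. Extend $b$ to select $\bb Q_t$ at stage $\alpha$, so that a $t$-chain is added. Let $A$ be one of its terms. Then $A\in V[G_\alpha]$, so $A$ has an upper bound $u$ in $L'\restriction\alpha$. If $s$ is any upper bound of $A$ in $L'$, then $s\wedge u$ is an upper bound in $L'\restriction\alpha$. Hence $s\ge x_{f(A\cap\omega_1)}$. So the $t$-chain is a $t'$-chain, a contradiction.

Suppose next that $b$ forces that there is an $(\aleph_0,2)$-extremal lattice on $\lambda$. Choose an inaccessible $\alpha$ in the club of Lemma~\ref{l:reflect} with $b\in\bb B_\alpha$. Extend $b$ to select a trivial summand at stage $\alpha$. The final model is then an extension of $V[G_\alpha]$ by $\Coll(\omega_1,\nu_\alpha)$ followed by a subcomplete forcing, and it contains a shadow. This contradicts Lemmas~\ref{l:sccomplete} and~\ref{l:noshadow}.
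\end{proof}

\section{Proof of Theorem~\ref{t:each}}\label{s:each}

\subsection{The case $\kappa=\aleph_0$}
Assume $\mathbf{V=L}$, let $\lambda$ be Mahlo, and force with $\Coll(\omega_m,{<}\lambda)$. For inaccessible $\alpha<\lambda$, the initial part $\Coll(\omega_m,{<}\alpha)$ forces $\alpha=\omega_{m+1}$, and the remainder is $\omega_m$-closed. By Lemmas~\ref{l:reflect} and~\ref{l:noshadow} with $n=m+1$, the extension has no $(\aleph_0,m+1)$-extremal lattice. For $k\ne m$, the cardinals $\omega_k$ and $\omega_{k+1}$ of the extension are consecutive in $\mathbf L$. So $\square_{\omega_k}$ holds.

\subsection{The cases $\kappa=\aleph_1$ and $\kappa=\aleph_\omega$}
We recall the standard forcings for adding and threading a square; see \cite[Section 6]{CFM1}. For uncountable $\nu$, let $\bb S_\nu$ consist of the initial segments $\langle C_\alpha:\alpha\le\gamma,\ \alpha\text{ limit}\rangle$ of a $\square_\nu$-sequence, where $\gamma<\nu^+$ is a limit ordinal. This forcing is $(\nu+1)$-strategically closed and has size $2^\nu$. For regular uncountable $\rho\le\nu$, let $\dot{\bb T}_{\nu,\rho}$ name the set of closed bounded $c\subseteq\nu^+$ of order type $<\rho$ such that $c\cap\alpha=C_\alpha$ at all limit points $\alpha$ of $c$. Both forcings are ordered by end-extension.

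The pairs $(s,\check c)$ in which $\max c$ is the last index of $s$ form a dense subset $D_\nu$ of $\bb S_\nu*\dot{\bb T}_{\nu,\rho}$. In it, compatible conditions are comparable. Given a chain in $D_\nu$ of size at most $\rho$ with no least element, we can place the union of its second coordinates on top of the union of its first coordinates. So the first coordinates have a lower bound in $\bb S_\nu$. The same construction shows that $D_\nu$ is $\rho$-closed.

Start with a model of $\mathsf{MM}$ in which $2^\nu=\nu^+$ for all $\nu\ge\aleph_1$. It is obtained from a supercompact cardinal and $\mathsf{GCH}$ \cite{FMS}. Put $\nu_k=\kappa^{+k}$. Let $\rho=\omega_1$ if $\kappa=\aleph_1$, and $\rho=\omega_2$ if $\kappa=\aleph_\omega$. Let
\[
\bb S=\prod_{k<m}\bb S_{\nu_k},\qquad\bb T=\prod_{k<m}\bb T_{\nu_k,\rho},\qquad D=\prod_{k<m}D_{\nu_k}.
\]
Forcing with the factors of $\bb S$ in decreasing order shows that $\bb S$ preserves cardinals and adds $\square_{\nu_k}$ for $k<m$. In $V^{\bb S}$ we have $|\bb T|<\nu_{m+1}$. Since $D$ is $\rho$-closed and dense in $\bb S*\dot{\bb T}$, the forcing $\bb T$ adds no sequences of ordinals of length $<\rho$.

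Let $\kappa=\aleph_\omega$. As $\omega_2$-closed forcing preserves $\mathsf{PFA}$ \cite{KY}, $\mathsf{PID}$ holds in $V^{\bb S*\dot{\bb T}}$. By Lemma~\ref{l:pid}, $V^{\bb S}$ has no $(\kappa,m+1)$-extremal join-semilattice.

Let $\kappa=\aleph_1$, and suppose that $V^{\bb S}$ has a $(\kappa,m+1)$-extremal lattice. By Lemma~\ref{l:nochain}, some $s_0\in\bb S$ forces that $\dot t$ is a triple, for $n=m+1$, with no $\dot t$-chain. By Lemma~\ref{l:proj}, $\mathcal S_t$ is projective stationary in $V^{\bb S*\dot{\bb T}}$. Let $\dot{\bb R}$ name the Feng--Jech forcing that adds a $t$-chain $\langle\dot A_\xi:\xi<\omega_1\rangle$ there. Below $s_0$, the forcing $D*\dot{\bb R}$ preserves stationary subsets of $\omega_1$ and adds no countable sequences of ordinals.

By $\mathsf{MM}$, there is a directed set of size at most $\aleph_1$ below $s_0$ whose members decide all initial segments $\langle\dot A_\eta:\eta\le\xi\rangle$. Let $\langle A_\xi:\xi<\omega_1\rangle\in V$ be the resulting continuous sequence. The statement $A_\xi\in\mathcal S_t$ concerns only $V^{\bb S}$, so it is forced by the $\bb S$-coordinate of a member of the directed set. These coordinates have a lower bound in $\bb S$. That bound forces $\langle A_\xi:\xi<\omega_1\rangle$ to be a $\dot t$-chain, a contradiction.

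In both cases, finish by forcing over $V^{\bb S}$ with the full support iteration of the $\bb S_{\nu_k}$ for $k>m$. This preserves every $\nu_k$, adds the remaining squares, and adds no subsets of $\nu_{m+1}$.\qed

\section{Proof of Theorem~\ref{t:indep}}\label{s:indep}

Under $\mathsf{MM}$ there is a $3$-ladder of cardinality $\aleph_2$ by \cite{We}, and there is no $(2,\aleph_1)$-ladder of cardinality $\aleph_2$ by Theorem~\ref{t:srp}. For the other direction, let $\lambda$ be Mahlo.

A \emph{node} is a pair $(a,i)$, where $i<\omega_1$ and $a\subseteq\lambda$ is a countable set that contains $0$ and equals its closure. Let $\bb P$ consist of the countable sets $p$ of nodes such that
\begin{enumerate}[(i)]
\item if $(a,i)\in p$ and $\beta\in a$, then $(a\cap(\beta+1),i)\in p$;
\item if $(a,i),(b,j)\in p$, $\max a=\max b$ and $i\le j$, then $a\subseteq b$.
\end{enumerate}
Order $\bb P$ by reverse inclusion. It is closed under unions of countable chains. Let $(u,\iota)$ be a node such that $a\subseteq u$ and $i<\iota$ for all $(a,i)\in p$. Then $p$ can be extended by adding all the nodes $(u\cap(\beta+1),\iota)$ with $\beta\in u$.

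Let $p\restriction\alpha=\{(a,i)\in p:a\subseteq\alpha\}$ and $\bb P_\alpha=\{p\restriction\alpha:p\in\bb P\}$. If $p'\in\bb P_\alpha$ extends $p\restriction\alpha$, then $p\cup p'$ is a condition. So $\bb P_\alpha$ is a complete suborder. The quotient $\{p:p\restriction\alpha\in G_\alpha\}$ is countably closed, again by taking unions.

Let $\alpha\le\lambda$ be inaccessible. Given $p_\xi\in\bb P_\alpha$ for $\xi<\alpha$, pressing down on ordinals of cofinality $\omega_1$ yields $\xi<\eta$ with $p_\xi\restriction\xi=p_\eta\restriction\eta$ and $p_\xi\in\bb P_\eta$. These two conditions are compatible, so $\bb P_\alpha$ is $\alpha$-cc. For $\gamma<\alpha$, the generic nodes $(a,i)$ with $\max a=\gamma$ cover $\gamma$, and there is at most one for each $i$. So $\bb P_\alpha$ forces $\alpha=\omega_2$ and $\mathsf{CH}$. By Lemmas~\ref{l:reflect} and~\ref{l:noshadow}, there is no $3$-ladder of cardinality $\aleph_2$ in $V[G]$.

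Order $L=\bigcup G$ by letting $(a,i)\le(b,j)$ if $a\subseteq b$ and $i\le j$. By (i) and (ii), this is equivalent to $\max a\in b$ and $i\le j$. By density, $L$ is directed and has size $\aleph_2$. A member $(a,i)$ is determined by $\max a$ and $i$, so principal ideals are countable.

Let $(a,i),(b,j)\in L$ and $\gamma=\max(a\cup b)$. Every upper bound $(c,k)$ of the pair lies above the upper bound $(c\cap(\gamma+1),k)$. The members of $L$ with maximum $\gamma$ are well-ordered. So the join exists and has maximum $\gamma$. If $i\le j$ and $\beta=\max(a\cap b)$, then the meet is $(a\cap(\beta+1),i)$. Finally, suppose that three elements have pairwise join $z$. Two of them have the same maximum as $z$, so these two are comparable and one of them equals $z$. Thus $L$ is a $(2,\aleph_1)$-ladder of cardinality $\aleph_2$.\qed

\section{Open questions}

Our negative results at singular cardinals use strongly compact or supercompact cardinals. We have not determined their exact consistency strength.

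\begin{question}
What is the consistency strength of the nonexistence of an $(\aleph_\omega,1)$-extremal join-semilattice?
\end{question}

By Corollary~\ref{c:main}, extremal join-semilattices need not yield extremal lattices when $\kappa=\aleph_1$. By Theorem~\ref{t:zfc}, this cannot happen at larger regular cardinals.

\begin{question}
If $\kappa$ is singular and there is a $(\kappa,n)$-extremal join-semilattice, must there be an $(n+1,\kappa)$-ladder of cardinality $\kappa^{+n}$?
\end{question}

\begin{thebibliography}{CFM04}

\bibitem[Cum10]{Cu} J. Cummings, \emph{Iterated forcing and elementary embeddings}, in: Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem[CFM01]{CFM1} J. Cummings, M. Foreman and M. Magidor, \emph{Squares, scales and stationary reflection}, J. Math. Log. 1 (2001), 35--98.

\bibitem[CFM04]{CFM2} J. Cummings, M. Foreman and M. Magidor, \emph{Canonical structure in the universe of set theory: part one}, Ann. Pure Appl. Logic 129 (2004), 211--243.

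\bibitem[Dev84]{De} K. J. Devlin, \emph{Constructibility}, Springer, 1984.

\bibitem[Dit84]{Di} S. Z. Ditor, \emph{Cardinality questions concerning semilattices of finite breadth}, Discrete Math. 48 (1984), 47--59.

\bibitem[FJ98]{FJ} Q. Feng and T. Jech, \emph{Projective stationary sets and a strong reflection principle}, J. London Math. Soc. (2) 58 (1998), 271--283.

\bibitem[FMS88]{FMS} M. Foreman, M. Magidor and S. Shelah, \emph{Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I}, Ann. of Math. (2) 127 (1988), 1--47.

\bibitem[Jen14]{Je} R. B. Jensen, \emph{Subcomplete forcing and $\mathcal L$-forcing}, in: E-Recursion, Forcing and $C^*$-Algebras, World Scientific, 2014, 83--182.

\bibitem[KY04]{KY} B. K\"onig and Y. Yoshinobu, \emph{Fragments of Martin's Maximum in generic extensions}, Math. Log. Q. 50 (2004), 297--302.

\bibitem[LH17]{LH} C. Lambie-Hanson, \emph{Squares and narrow systems}, J. Symb. Log. 82 (2017), 834--859.

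\bibitem[Not25]{N1} L. Notaro, \emph{Ladders and squares}, arXiv:2505.00414.

\bibitem[Not26a]{N2} L. Notaro, \emph{On maximal ladders}, arXiv:2604.06031.

\bibitem[Not26b]{N3} L. Notaro, \emph{A solution to Ditor's problem}, arXiv:2606.28844.

\bibitem[Tod00]{To} S. Todor\v cevi\'c, \emph{A dichotomy for P-ideals of countable sets}, Fund. Math. 166 (2000), 251--267.

\bibitem[Vel92]{Ve} B. Veli\v ckovi\'c, \emph{Forcing axioms and stationary sets}, Adv. Math. 94 (1992), 256--284.

\bibitem[Via08]{Vi} M. Viale, \emph{A family of covering properties}, Math. Res. Lett. 15 (2008), 221--238.

\bibitem[Weh10]{We} F. Wehrung, \emph{Large semilattices of breadth three}, Fund. Math. 208 (2010), 1--21.

\end{thebibliography}

\end{document}
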